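\documentclass[reqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Lab}{\mathfrak{L}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\ls}{\mathfrak{s}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BPHZ}{\mathrm{BPHZ}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{The BPHZ theorem without integrability at infinity}
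\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hairer's form of the BPHZ theorem renormalises every Feynman diagram built from compactly supported singular kernels. For kernels with tails, it applies only to diagrams that already converge at infinity. We remove this restriction by means of polynomial counterterms and determine exactly when this can be done. For a class of kernels on $\R^d$ described by power-law bounds on their derivatives, all diagrams can be renormalised continuously in the kernels if and only if either the decay exponents of high derivatives tend to infinity, or all kernels decay at least like $|x|^{-d}$. For self-similar kernels, the counterterms can moreover be chosen so that naive power counting holds at all scales, up to logarithms which are absent for generic degrees.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

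\section{Introduction}

The theorem of Bogoliubov, Parasiuk, Hepp and Zimmermann \cite{BP,Hepp,Zim} asserts that the short-distance divergences of Feynman integrals can be removed by local counterterms. Hairer \cite[Thm~3.1]{Hai} gave it a form that makes no reference to a field theory: the renormalised value of any diagram depends continuously on its kernels, which are only required to obey power-law bounds at the origin and to have compact support. The second requirement is relaxed in \cite[Thm~4.3]{Hai}, but only for diagrams satisfying a power-counting condition at infinity. This already excludes the convolution of the Green function of the Laplacian with itself in dimension $d\le4$. A footnote to \cite[Sec.~4]{Hai} expresses the expectation that all diagrams can be treated if each derivative of a kernel gains one power of decay and if one performs a suitable ``positive renormalisation'' in the spirit of \cite{BHZ,CH}.

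Our main result, Theorem~\ref{thm:main} below, confirms this expectation and identifies the exact range in which such a statement holds. The additional counterterms are polynomials in the positions of the vertices. They preserve translation invariance and integration by parts, and they vanish for the diagrams covered by \cite{Hai}. The kernels may grow like any power at infinity. A gain of one power per derivative turns out to be much more than is needed: it suffices that the degree at infinity of the $k$th derivative tends to $-\infty$, however slowly. Unless all kernels decay at least like $|x|^{-d}$, this is also necessary, whatever local and polynomial counterterms are used.

A second limitation of the BPHZ valuation, pointed out in \cite[Sec.~3.2]{Hai}, is that it need not obey naive power counting when the test function is shrunk. Theorem~\ref{thm:ss} shows that polynomial counterterms repair this as well. For kernels with the same degree at the origin and at infinity, which include the compactly supported ones, we obtain naive power counting at all scales up to logarithms. For generic degrees there are no logarithms, and the bound then determines the counterterms uniquely.

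The idea of cancelling infrared divergences by counterterms concentrated at zero momentum, which are polynomials in position space, is that of the $R^*$-operation of Chetyrkin, Tkachov and Smirnov \cite{CT,CS,SC}. See \cite{Speer} for the underlying singularities of analytically regularised amplitudes and \cite{Brown,BBH} for the algebraic structure. These works concern explicit propagators and rely on parametric representations or on analytic or dimensional regularisation, none of which is available when only bounds on the kernels are known. Sufficient conditions for convergence at infinity without subtractions can be found in \cite{LZ,Pottel,Hai}. The Epstein--Glaser method \cite{EG,BF,NST} controls the scaling of renormalised products of kernels, but before the internal vertices are integrated over the whole space. We are not aware of an earlier result covering all diagrams for general non-integrable kernels, nor of a necessary condition.

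The proofs borrow the inductive scheme of Polchinski's flow equation \cite{Pol,KKS}, in which convergent and divergent quantities are integrated from opposite ends of the range of scales; see \cite{BLM} for its relation to \cite{Hai} at small scales. Here it is applied to those parts of a diagram that are far away from its legs. The scaling argument for uniqueness in Theorem~\ref{thm:ss} is of the Liouville type familiar from \cite{LOTT}. Section~\ref{sec:setup} describes the setting and constructs the counterterms, Section~\ref{sec:main} contains the main theorem and its proof, and Section~\ref{sec:ss} deals with self-similar kernels. The only external result that we use is Hairer's theorem for compactly supported kernels.

\section{Counterterms at small and large scales}\label{sec:setup}

Fix a dimension $d\ge1$ and a finite set $\Lab_0$. Our set of labels is $\Lab=\Lab_0\times\N^d$. We identify $\Lab_0$ with $\Lab_0\times\{0\}$ and write $\lt^{(k)}$ for the label obtained by adding $k$ to the second component of $\lt$. We are given two maps $\deg,\deg_\infty\colon\Lab\to\R$ such that, for all $\lt\in\Lab$ and $k\in\N^d$,
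\begin{equation}\label{e:deg}
\deg\lt^{(k)}=\deg\lt-|k|\;,\qquad \deg_\infty\lt-|k|\le\deg_\infty\lt^{(k)}\le\deg_\infty\lt\;.
\end{equation}
In \cite[Sec.~4]{Hai} the upper bound is an equality. The footnote mentioned above concerns the case where the lower bound is an equality, which we call the \emph{classical} case.

A kernel assignment is a family $(G_\lt)_{\lt\in\Lab}$ of functions with $G_{\lt^{(k)}}=D^kG_\lt$. Writing $\br x=(1+|x|^2)^{1/2}$, we use the seminorms
\[
\|K\|_N^-=\max_{\substack{\lt\in\Lab_0\\|k|\le N}}\sup_{x\ne0}\frac{|D^kK_\lt(x)|}{|x|^{\deg\lt-|k|}}\;,\qquad
\|R\|_N^+=\max_{\substack{\lt\in\Lab_0\\|k|\le N}}\sup_{x}\frac{|D^kR_\lt(x)|}{\br x^{\deg_\infty\lt^{(k)}}}\;,
\]
and we set $\|K,R\|_N=\|K\|_N^-+\|R\|_N^+$. Let $\CK^-_\infty$ be the space of smooth assignments supported in the unit ball for which all $\|\cdot\|_N^-$ are finite, and let $\CK_0^-$ be its completion. Let $\CK^+$ be the space of \emph{all} smooth assignments for which all $\|\cdot\|_N^+$ are finite. We consider kernels $G=K+R$ with $(K,R)\in\CK_0^-\times\CK^+$, and call such a pair \emph{regular} if $K\in\CK^-_\infty$ and $R$ has compact support. We write $(K_j,R_j)\wto(K,R)$ if $K_j\to K$ in $\CK_0^-$, the sequence $R_j$ is bounded in $\CK^+$, and $R_{j,\lt}\to R_\lt$ locally uniformly for every $\lt\in\Lab$.

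Fix a smooth function $\chi$ supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Set $R^{\le0}=0$ and, for $n\ge1$, let $R^{\le n}$ be the assignment with $R^{\le n}_\lt=\chi(2^{-n}\cdot)R_\lt$ for $\lt\in\Lab_0$. The lower bound in \eqref{e:deg} gives $\|R^{\le n}\|_N^+\lesssim\|R\|_N^+$ uniformly in $n$, so that every pair is a $\wto$-limit of regular ones. We also set
\[
G^{\le n}=K+R^{\le n}\;,\qquad G^{>n}=G-G^{\le n}\;.
\]

\begin{definition}
A \emph{Feynman diagram} $\Gamma$ consists of a finite directed multigraph $(V,E)$, a labelling $\lt\colon E\to\Lab$, and a list of legs $(v_i,\ell_i)\in V\times\N^d$, $i=1,\dots,r$, such that each connected component carries a leg. We write $L=\{v_1,\dots,v_r\}$.
\end{definition}

For an edge $e=(e_-\to e_+)$ we abbreviate $x_e=x_{e_+}-x_{e_-}$ and $G_e=G_{\lt(e)}(x_e)$. For $B\subset V$, we write $E(B)$ for the edges with both ends in $B$, and connectedness of $B$ refers to the graph $(B,E(B))$. The expression to be renormalised is
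\begin{equation}\label{e:naive}
\int\prod_{e\in E}G_e\;\phi_\Gamma\,dx_V\;,\qquad
\phi_\Gamma(x)=\bigl(D_1^{\ell_1}\cdots D_r^{\ell_r}\phi\bigr)(x_{v_1},\dots,x_{v_r})\;,
\end{equation}
where $\phi$ is a smooth compactly supported test function. We also use the integral sign for the total mass of a compactly supported distribution.

To \emph{differentiate an end} of an edge by $k\in\N^d$ means to replace its label $\lt$ by $\lt^{(k)}$ and, if this end is the source, to multiply the diagram by $(-1)^{|k|}$. For a vertex $v$ and $i\le d$, let $\partial_{v,i}$ be the sum, over all ends at $v$, of the first order differentiations in direction $i$. A leg counts as an incoming edge here, its multiindex playing the role of the label. All evaluations of diagrams are extended linearly.

\subsection{The BPHZ valuation}

We identify a set $F$ of edges with the graph that it spans. If $F$ is connected and has $m$ vertices, we set $\deg F=\sum_{e\in F}\deg\lt(e)+d(m-1)$. A \emph{local counterterm} for $F$ is a translation invariant distribution $b_F$ in the positions of these vertices, supported on the set where they all coincide. For general $F$, we let $b_F$ be the product over its connected components, and we set
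\[
U_F(G)=\sum_{F'\subset F}b_{F'}\prod_{e\in F\setminus F'}G_e\;.
\]
This is again multiplicative over connected components. For fixed counterterms one has
\begin{equation}\label{e:binom}
U_F(G+G')=\sum_{F'\subset F}U_{F'}(G)\prod_{e\in F\setminus F'}G'_e\;.
\end{equation}
If $G$ is supported in the ball of radius $\lambda$, then $|x_e|\le\lambda$ for all $e\in F$ on the support of $U_F(G)$. For connected $F$ we can therefore view $U_F(G)$ as a compactly supported distribution in the positions $\xi$ of the vertices relative to one of them, and speak of its moments $\br{U_F(G),\xi^k}$.

The BPHZ counterterms for $K\in\CK^-_\infty$ are determined recursively by two requirements: $b_F$ has order at most $-\deg F$ (so it vanishes if $\deg F>0$), and the moments of $U_F(K)$ of order at most $-\deg F$ vanish. By Leibniz's rule, this is the defining relation of the twisted antipode of \cite[Sec.~2.4]{Hai}, and the valuation studied there is
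\[
\bigl(\Pi^{K,R}_\BPHZ\Gamma\bigr)(\phi)=\int U_E(K+R)\,\phi_\Gamma\,dx_V\;.
\]
In particular, $U_F(K)$ is the value of the diagram obtained by attaching a leg to every vertex of $F$. For these diagrams, \cite[Thm~3.1]{Hai} and the bound at the start of \cite[Sec.~3.2]{Hai} read as follows.

\begin{theorem}[Hairer]\label{thm:H}
For connected $F$, the map $K\mapsto U_F(K)$ given by the BPHZ counterterms extends continuously to $\CK_0^-$. There exists $N$ such that
\[
|\br{U_F(K),\psi}|\lesssim(\|K\|_N^-)^{|F|}\,\|\psi\|_{\CC^N}
\]
for all $\psi$ supported in a ball of radius $1$. Furthermore, writing $D_{v,i}$ for the derivative in the $i$th coordinate of $x_v$, one has $D_{v,i}U_F(K)=U_{\partial_{v,i}F}(K)$.
\end{theorem}

These statements extend to disconnected $F$ by taking tensor products. By \eqref{e:binom}, the last one also holds for $U_F(K+R)$.

\subsection{Open diagrams}

Consider the integral $\int G_1(z-y_1)G_2(z-y_2)\,dz$ for two smooth kernels in the classical case. It may diverge at infinity, but it becomes convergent after sufficiently many differentiations in $y$. Its divergent part is therefore a polynomial in $y$, which replaces the vertex $z$ together with both adjacent edges. This suggests the following notion.

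\begin{definition}
An \emph{open diagram} $\gamma$ consists of a finite labelled directed multigraph $(S,E(S))$ and a finite set $H$ of labelled directed \emph{dangling edges}. Each $h\in H$ has one end in $S$ and one free end, which has its own position $y_h\in\R^d$. Every connected component of $S$ is required to carry a dangling edge. We write $H(B)$ for the dangling edges attached to $B\subset S$, and $|\gamma|=|E(S)|+|H|$.
\end{definition}

For $k\colon H\to\N^d$, let $\partial^k\gamma$ be obtained by differentiating the free ends accordingly. For $T\subset S$, let $\gamma|T$ be the open diagram with vertex set $T$ and all edges of $\gamma$ that meet $T$, the ends not in $T$ being declared free. We define $\Gamma|T$ in the same way for a Feynman diagram $\Gamma$ and $T\subset V\setminus L$. The set $T$ is \emph{admissible} if every connected component of its complement carries a dangling edge of $\gamma$, respectively a leg of $\Gamma$.

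A \emph{polynomial counterterm} for a connected open diagram $\gamma$ is a polynomial $c_\gamma$ in $(y_h)_{h\in H}$. Again we extend $c$ multiplicatively, with value $1$ on the empty diagram. For regular $(K,R)$ we then set
\begin{equation}\label{e:val}
\bigl(\hat\Pi^{K,R}\Gamma\bigr)(\phi)=\sum_{T\text{ admissible}}\int U_{E(V\setminus T)}(G)\;c_{\Gamma|T}\;\phi_\Gamma\,dx_{V\setminus T}\;.
\end{equation}
Here and below, a free end created by restriction is placed at the position of the vertex that it came from. Admissibility guarantees that each integrand has compact support.

\begin{definition}
A \emph{renormalisation procedure} assigns counterterms $b_F$ and $c_\gamma$ to every regular pair, in such a way that the order of $b_F$ and the degree of $c_\gamma$ are bounded in terms of $F$ and $\gamma$ only.
\end{definition}

\noindent\textbf{Main question:} For which degrees is there a renormalisation procedure that makes \eqref{e:val} continuous in $(K,R)$ for every Feynman diagram?

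\medskip
We will see that this is the case precisely when one of the following conditions holds.
\begin{enumerate}
\item[(I)] For every $\lt\in\Lab_0$, one has $\deg_\infty\lt^{(k)}\to-\infty$ as $|k|\to\infty$.
\item[(II)] For every $\lt\in\Lab_0$, one has $\deg_\infty\lt\le-d$.
\end{enumerate}
One of them is assumed for the remainder of this section.

\subsection{Degrees and consistency}

Write $a_e=\deg_\infty\lt(e)$. For a non-empty set $B$ of vertices, set
\[
\sigma(B)=\max_\CP\Bigl(d|\CP|+\sum_{e\in E(\CP)}a_e\Bigr)\;,
\]
where $\CP$ runs over the partitions of $B$ and $E(\CP)\subset E(B)$ consists of the edges joining distinct classes. For an open diagram we set
\[
\tau(\gamma,B)=\sigma(B)+\sum_{h\in H(B)}a_h\;,\qquad\deg_\infty\gamma=\tau(\gamma,S)\;.
\]
Outside the classical case, the subtracted polynomials may grow faster than $\deg_\infty\gamma$ suggests. To account for this we introduce two further degrees. For connected $\gamma$, set recursively
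\begin{align}
\eta(\gamma)&=\max_{\emptyset\ne B\subset S}\bigl(\tau(\gamma,B)+\omega(\gamma|S\setminus B)\bigr)\;,\label{e:eta}\\
\omega(\gamma)&=\begin{cases}\eta(\gamma)&\text{if $\eta(\gamma)<0$ or $|H|=1$,}\\ \max\bigl\{\eta(\gamma),\,1+\max_{|k|=1}\omega(\partial^k\gamma)\bigr\}&\text{otherwise,}\end{cases}\label{e:omega}
\end{align}
where $\omega$ is additive over connected components and signs of diagrams are ignored. We call $\gamma$ \emph{convergent} if $\eta(\gamma)<0$ and \emph{divergent} otherwise.

\begin{lemma}\label{lem:deg}
The degrees $\eta\le\omega$ are well-defined, and neither increases when an edge is differentiated. If $\gamma$ is connected and $|H|\ge2$, then $\partial^k\gamma$ is convergent for all but finitely many $k$. One has $\eta(\gamma)=\omega(\gamma)=\deg_\infty\gamma$ in the classical case, under {\rm(II)}, and whenever $\deg_\infty(\gamma|T)<0$ for every non-empty connected $T\subset S$.
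\end{lemma}

\begin{proof}
We use induction over $|S|$. Concatenating partitions shows that
\begin{equation}\label{e:concat}
\tau(\gamma,B)+\sum_T\deg_\infty(\gamma|T)\le\deg_\infty\gamma\;,
\end{equation}
where $T$ runs over the components of $S\setminus B$, with equality for $B=S$. Hence $\eta(\gamma)=\deg_\infty\gamma$ as soon as $\omega=\deg_\infty$ on all proper connected restrictions of $\gamma$.

Under (II), connectedness gives $|E(\CP)|\ge|\CP|-1$, so that $\deg_\infty\gamma\le d-d|H|$. The first alternative in \eqref{e:omega} therefore always applies, and all claims follow.

Under (I), add to the induction hypothesis that $\omega(\partial^k\gamma)\to-\infty$ as $|k|\to\infty$. Monotonicity of $\eta$ is inherited from smaller diagrams. For every $B$ in \eqref{e:eta}, each $h\in H$ is attached either to $B$ or to a component of $S\setminus B$, so $\eta(\partial^k\gamma)\to-\infty$. Thus $\omega(\partial^k\gamma)=\eta(\partial^k\gamma)$ for large $|k|$, and \eqref{e:omega} defines the remaining values by downward induction over $|k|$. The same downward induction gives the monotonicity of $\omega$. Indeed, let $\gamma'$ be obtained by differentiating an edge of $\gamma$. Either the first alternative applies to $\gamma'$, and then $\omega(\gamma')\le\eta(\gamma)\le\omega(\gamma)$, or the second one applies to both diagrams. The last claim follows from \eqref{e:concat} and \eqref{e:omega}, since $\deg_\infty\partial^k\gamma=\deg_\infty\gamma-|k|$ in the classical case.
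\end{proof}

We call a valuation \emph{consistent} if it has the following four properties, which are the counterparts of those in \cite[Sec.~2.1]{Hai}.

\begin{property}\label{p:hom}
Each $\hat\Pi\Gamma$ is a translation invariant tempered distribution. Disjoint unions of diagrams are mapped to tensor products, and permuting the legs of $\Gamma$ permutes the arguments of $\hat\Pi\Gamma$.
\end{property}

Removing a leg should amount to integrating over its position. Without compact supports, this can only be asked for when the removal creates no divergence.

\begin{property}\label{p:del}
Let $\Gamma$ be obtained from a Feynman diagram $\Gamma'$ by appending a leg $(v,0)$. If $\Gamma'|T$ is convergent for every connected set $T\ni v$ that carries no leg of $\Gamma'$, then $(\hat\Pi\Gamma)(\phi\otimes\chi(\cdot/\lambda))\to(\hat\Pi\Gamma')(\phi)$ as $\lambda\to\infty$.
\end{property}

\begin{property}\label{p:conv}
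One has $\hat\Pi^{K,R}\Gamma=\Pi^{K,R}_\BPHZ\Gamma$ for regular $(K,R)$ if either $R=0$ or $\deg_\infty(\Gamma|T)<0$ for every non-empty connected $T\subset V\setminus L$.
\end{property}

Adding the class $V\setminus T$ to a partition of $T$ gives a tight partition in the sense of \cite[Sec.~4]{Hai}, so Property~\ref{p:conv} applies to all diagrams covered by \cite[Thm~4.3]{Hai}. In particular, one recovers \eqref{e:naive} when power counting calls for no counterterm at either end.

\begin{property}\label{p:ibp}
One has $\hat\Pi\,\partial_{v,i}\Gamma=0$ for every vertex $v$ and every $i\le d$.
\end{property}

\subsection{Choice of the counterterms}\label{sec:choice}

We take for $b_F$ the BPHZ counterterms of $K$. For an open diagram $\gamma$ and $n\ge0$, set
\begin{equation}\label{e:Phi}
\Phi^n_\gamma(y)=\sum_{T\text{ admissible}}\int U_{E(S\setminus T)}(G)\prod_{h\in H(S\setminus T)}G_h^{>n}\;c_{\gamma|T}\,dx_{S\setminus T}\;.
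\end{equation}
For regular $(K,R)$ this is a smooth function of $y$, and it is multiplicative over the components of $\gamma$. Every term other than $T=S$ contains a factor $G^{>n}_h$, so
\begin{equation}\label{e:bc}
\Phi^n_\gamma=c_\gamma\qquad\text{for all sufficiently large $n$.}
\end{equation}
The function $\bar\Phi^n_\gamma=\Phi^n_\gamma-c_\gamma$ only involves polynomial counterterms for diagrams with fewer vertices.

It would be natural to let $-c_\gamma$ consist of the divergent Taylor coefficients of $\bar\Phi^0_\gamma$. However, the summands of $\partial_{v,i}\gamma$ need not all have the same degree, so there is no reason for this choice to satisfy Property~\ref{p:ibp}. We proceed instead as follows. Fix a connected open diagram with labels in $\Lab_0$, and let $\CX$ be the vector space having as an orthonormal basis all the ways of adding multiindices to its labels. This space is graded by the total order of the multiindices, with finite-dimensional graded pieces. Let $\CX_c$ be spanned by the convergent diagrams and $\CX_\partial$ by the elements $\partial_{v,i}\gamma$ with $\gamma\in\CX$ and $v\in S$. Both are graded subspaces. Writing $Q$ for the orthogonal projection onto $(\CX_c+\CX_\partial)^\perp$, we define recursively
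\begin{equation}\label{e:c}
c_\gamma(y)=-\sum_{k\colon H\to\N^d}\frac{y^k}{k!}\,\bar\Phi^0_{Q\partial^k\gamma}(0)\;.
\end{equation}
This construction is compatible with isomorphisms of diagrams.

\begin{lemma}\label{lem:alg}
The sum \eqref{e:c} is finite, its range does not depend on the kernels, and $c_\gamma=0$ if $\gamma$ is convergent. For $X\in\{c,\Phi^n,\bar\Phi^n\}$, the function $X_\gamma$ is translation invariant and
\begin{equation}\label{e:alg}
D^kX_\gamma=X_{\partial^k\gamma}\;,\qquad X_{\partial_{v,i}\gamma}=0\;.
\end{equation}
Finally, $\Phi^0_\gamma(0)=\Phi^0_{\gamma_c}(0)$ for some $\gamma_c\in\CX_c$ that does not depend on the kernels.
\end{lemma}

\begin{proof}
We use induction over $|S|$. The space $\CX_\partial$ is stable under $\partial^k$, and so is $\CX_c$ by Lemma~\ref{lem:deg}. The two ends of an edge carry opposite signs, so
\begin{equation}\label{e:total}
\sum_{h\in H}\partial_{h,i}\gamma=-\sum_{v\in S}\partial_{v,i}\gamma\in\CX_\partial\;,
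\end{equation}
where $\partial_{h,i}$ differentiates the free end of $h$ in direction $i$. If $|H|=1$, this gives $Q\partial^k\gamma=0$ for $k\ne0$. If $|H|\ge2$, then $Q\partial^k\gamma=0$ for large $|k|$ by Lemma~\ref{lem:deg}. The vanishing of $c$ on $\CX_c$ and the identities \eqref{e:alg} for $c$ can now be read off from \eqref{e:c}.

For $\Phi^n$ and $\bar\Phi^n$ we consider each term of \eqref{e:Phi} separately. The first identity follows by differentiating under the integral. For the second, if $v\in T$ we use the same identity for $c$. If $v\notin T$, then by Theorem~\ref{thm:H} and the first identity for $c$, applying $\partial_{v,i}$ differentiates the integrand with respect to $x_v$, so the integral vanishes. Translation invariance follows from \eqref{e:alg} and \eqref{e:total}.

Finally, write $\gamma-Q\gamma=\gamma_c+\gamma_\partial$ with $\gamma_c\in\CX_c$ and $\gamma_\partial\in\CX_\partial$. Then
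$\Phi^0_\gamma(0)=\bar\Phi^0_{\gamma-Q\gamma}(0)=\bar\Phi^0_{\gamma_c}(0)=\Phi^0_{\gamma_c}(0)$.
\end{proof}

\section{The main theorem and its proof}\label{sec:main}

We can now answer the main question.

\begin{theorem}\label{thm:main}
Assume {\rm(I)} or {\rm(II)} and choose the counterterms as in Section~\ref{sec:choice}. For every Feynman diagram $\Gamma$, the map $(K,R)\mapsto\hat\Pi^{K,R}\Gamma$ has a unique extension to $\CK_0^-\times\CK^+$ that sends $\wto$-convergent sequences to convergent sequences of distributions. The resulting valuation is consistent. There exist $N$ and $\theta$ such that
\begin{equation}\label{e:main}
\bigl|\bigl(\hat\Pi^{K,R}\Gamma\bigr)(\phi)\bigr|\lesssim\|K,R\|_N^{|E|}\;\lambda^{\theta}(\log\lambda)^{|V|-1}\,\|\phi\|_{\CC^N}
\end{equation}
for all $\lambda\ge2$ and all $\phi$ supported in the ball of radius $\lambda$, and $(\hat\Pi^{K,R}\Gamma)(\phi)$ is locally Lipschitz continuous with respect to $\|\cdot\|_N$. In the classical case and under {\rm(II)}, one can take $\theta=\sigma(V)$.

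Conversely, assume that both {\rm(I)} and {\rm(II)} fail. Then there is a tree $\Gamma$ with three legs such that, for every renormalisation procedure, one can find a test function $\phi$ and compactly supported $R_j\to0$ in $\CK^+$ with $|(\hat\Pi^{0,R_j}\Gamma)(\phi)|\to\infty$.
\end{theorem}

\begin{remark}
Condition (I) accommodates every smooth function $R_\lt$ such that $|D^jR_\lt(x)|\lesssim\br x^{\beta_j}$ for some exponents $\beta_j\to-\infty$: take $\deg_\infty\lt^{(k)}=\max_j(\beta_j-|(k-j)_+|)$. Besides powers and logarithms, this includes $\cos\br x^{1-\varepsilon}$ and the mollified heat kernel on space-time.
\end{remark}

\begin{remark}
The bound \eqref{e:main} with $\theta=\sigma(V)$ cannot be improved in general. Let all labels be in $\Lab_0$, let every vertex carry one leg with $\ell_i=0$, and take $K=0$ and $R_\lt=\br x^{\deg_\infty\lt}$. Testing against a cutoff function at scale $\lambda$ gives at least a constant times $\lambda^{\sigma(V)}$. If $\Gamma$ is a tree with $a_e=-d$ for all $e$, one obtains the order $\lambda^{\sigma(V)}(\log\lambda)^{|V|-1}$.
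\end{remark}

\subsection{A flow identity}

The following identities arise from splitting off the vertices that can be reached from the free ends, or from the legs, along short edges.

\begin{lemma}\label{lem:flow}
For regular kernels and any choice of counterterms, $\Phi^n_\gamma-\Phi^{n+1}_\gamma$ equals
\begin{equation}\label{e:flow}
\sum_{B,F,J}\int U_F(G^{\le n+1})\prod_{h\in J}\bigl(G_h^{>n}-G_h^{>n+1}\bigr)\prod_{\substack{e\in E(B)\cup H(B)\\ e\notin F\cup J}}G_e^{>n+1}\;\Phi^{n+1}_{\gamma|S\setminus B}\,dx_B\;.
\end{equation}
The sum runs over $\emptyset\ne B\subset S$, $F\subset E(B)$ and $J\subset H(B)$ such that every vertex of $B$ is joined to a free end by a path in $F\cup J$. Similarly, for every $n$,
\begin{equation}\label{e:expand}
(\hat\Pi\Gamma)(\phi)=\sum_{B,F}\int U_F(G^{\le n})\prod_{e\in E(B)\setminus F}G_e^{>n}\;\Phi^n_{\Gamma|V\setminus B}\;\phi_\Gamma\,dx_B\;,
\end{equation}
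where $L\subset B\subset V$ and $F\subset E(B)$ joins every vertex of $B$ to $L$.
\end{lemma}

\begin{proof}
In the term $T$ of \eqref{e:Phi}, expand $U_{E(S\setminus T)}(G^{\le n+1}+G^{>n+1})$ by \eqref{e:binom} into a sum over $\tilde F\subset E(S\setminus T)$. Write also $G_h^{>n}=(G_h^{>n}-G_h^{>n+1})+G_h^{>n+1}$, expand the product, and let $J$ be the set of dangling edges for which the first summand is chosen. Let $B\subset S\setminus T$ be the set of vertices joined to a free end by $\tilde F\cup J$. Then $\tilde F=F\sqcup F'$, where $(B,F,J)$ is as in the statement except that $B$ may be empty, and $F'$ is an arbitrary subset of $E(S\setminus(B\cup T))$. One has $U_{\tilde F}=U_FU_{F'}$.

Now fix $(B,F,J)$. Summing over $F'$ reconstitutes $U_{E(S\setminus(B\cup T))}(G)$. Every edge from $S\setminus(B\cup T)$ to $B$ or to a free end carries $G^{>n+1}$. Since all vertices of $B$ are joined to free ends within $B$, a set $T\subset S\setminus B$ is admissible for $\gamma$ if and only if it is admissible for $\gamma|S\setminus B$. Integrating over $x_{S\setminus(B\cup T)}$ and summing over $T$ therefore gives $\Phi^{n+1}_{\gamma|S\setminus B}$. The term $B=\emptyset$ is $\Phi^{n+1}_\gamma$, which proves the first claim. For \eqref{e:expand}, expand \eqref{e:val} in the same way at level $n$ and let $B$ be the set of vertices joined to $L$ by $\tilde F$.
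\end{proof}

\subsection{Proof of the bounds}

We start with a power-counting estimate of the type found in \cite{Wei,Hepp}.

\begin{lemma}\label{lem:pc}
Let $B\ne\emptyset$, $F\subset E(B)$ and $C\ge1$. There exists $N$ such that, for all $m,n\ge0$ and all smooth $f$ supported in the ball of radius $C2^n$,
\[
\Bigl|\int U_F(G^{\le m})\prod_{e\in E(B)\setminus F}G_e^{>m}\;f\,dx_B\Bigr|\lesssim\|K,R\|_N^{|E(B)|}\,2^{n\sigma(B)}\br n^{|B|-1}\|f\|_{\CC^N}\;.
\]
\end{lemma}

\begin{proof}
Expand $U_F(K+R^{\le m})$ by \eqref{e:binom}. Each term is the product of some $U_{F'}(K)$ with one smooth factor for every $e\in E(B)\setminus F'$. By \eqref{e:deg}, this factor and all of its derivatives are bounded by multiples of $\br{x_e}^{a_e}$. For $e\in F'$ one has $\br{x_e}\approx1$ on the support of $U_{F'}(K)$. Using a partition of unity at scale $1$ and Theorem~\ref{thm:H}, it thus remains to show that
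\begin{equation}\label{e:hepp}
\int_{|x|\le C'2^n}\prod_{e\in E(B)}\br{x_e}^{a_e}\,dx_B\lesssim2^{n\sigma(B)}\br n^{|B|-1}\;.
\end{equation}

Choose $\bar n=n+O(1)$ with $2^{\bar n}\ge2C'2^n$. For $j\ge0$, let $\CP_j$ be the finest partition of $B$ in which any two vertices at distance at most $2^j$ belong to the same class. These partitions get coarser as $j$ increases and $\CP_{\bar n}$ is trivial, so there are $O(\br n^{|B|-1})$ possible sequences $(\CP_j)$. Fix one of them and let $m(u,v)$ be the number of $j$ for which $u$ and $v$ lie in distinct classes. On the corresponding region one has $\br{x_u-x_v}\approx2^{m(u,v)}$, so the integrand is of order $\prod_{j<\bar n}\prod_{e\in E(\CP_j)}2^{a_e}$.

To bound the volume of this region, choose a tree on $B$ whose restriction to each class of each $\CP_j$ is connected. Exactly $|\CP_j|-1$ of its edges join distinct classes of $\CP_j$. Integrating along the tree, and then over the position of its root, bounds the volume by a multiple of $\prod_{j<\bar n}2^{d|\CP_j|}$. Each $j<\bar n$ therefore contributes a factor of at most $2^{\sigma(B)}$, and \eqref{e:hepp} follows.
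\end{proof}

\begin{proposition}\label{prop:Phi}
Assume {\rm(I)} or {\rm(II)}. For every connected open diagram $\gamma$ and every $C\ge1$ there exists $N$ such that, uniformly over regular pairs and $n\ge0$,
\begin{equation}\label{e:Phibound}
\sup_{|y|\le C2^n}|\Phi^n_\gamma(y)|\lesssim\|K,R\|_N^{|\gamma|}\,2^{n\omega(\gamma)}\br n^{|S|}\;.
\end{equation}
Furthermore, each $\Phi^n_\gamma$ converges locally uniformly along every sequence of regular pairs that has a $\wto$-limit in $\CK_0^-\times\CK^+$.
\end{proposition}

\begin{proof}
We use induction over $|S|$, treating all labellings and all values of $C$ simultaneously. Each estimate involves only finitely many other diagrams, and each edge contributes one factor $\|K,R\|_N$, which we omit.

We first bound $\Delta^n_\gamma=\Phi^n_\gamma-\Phi^{n+1}_\gamma$. Consider a term of \eqref{e:flow} with $|y|\le C2^n$. On the support of its integrand, the edges in $F\cup J$ have length at most $2^{n+1}$, so $|x_B|\lesssim2^n$ and we may insert a smooth cutoff at that scale. In the region so obtained, the factor belonging to $h\in H(B)$ vanishes unless $\br{x_h}\approx2^n$, so all of its derivatives are $O(2^{na_h})$. By \eqref{e:alg}, the induction hypothesis and the monotonicity of $\omega$, all derivatives of $\Phi^{n+1}_{\gamma|S\setminus B}$ are $O(2^{n\omega(\gamma|S\setminus B)}\br n^{|S\setminus B|})$ there. Lemma~\ref{lem:pc} and \eqref{e:eta} now give
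\begin{equation}\label{e:incr}
\sup_{|y|\le C2^n}|\Delta^n_\gamma(y)|\lesssim2^{n\eta(\gamma)}\br n^{|S|-1}\;.
\end{equation}
For fixed $n$ and bounded $y$, the expression \eqref{e:flow} is a finite sum of pairings of distributions $U_{F'}(K)$ with smooth functions supported in a fixed compact set. Along a sequence as in the statement, these functions converge together with all their derivatives. By Theorem~\ref{thm:H}, $\Delta^n_\gamma$ therefore converges locally uniformly.

Suppose now that $\gamma$ is convergent. Then $c_\gamma=0$, so \eqref{e:bc} gives $\Phi^n_\gamma=\sum_{m\ge n}\Delta^m_\gamma$. Since $\omega(\gamma)=\eta(\gamma)<0$, both claims follow from \eqref{e:incr} and dominated convergence.

Suppose finally that $\gamma$ is divergent. By the last statement of Lemma~\ref{lem:alg} and the case just treated, $\Phi^0_\gamma(0)$ is bounded and converges. We have
\[
\Phi^n_\gamma(y)=\Phi^0_\gamma(0)-\sum_{m<n}\Delta^m_\gamma(0)+\sum_{|k|=1}y^k\int_0^1\Phi^n_{\partial^k\gamma}(sy)\,ds\;.
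\]
Since $\eta(\gamma)\ge0$, the first two terms are $O(2^{n\eta(\gamma)}\br n^{|S|})$. If $|H|=1$, the last term vanishes by translation invariance. If $|H|\ge2$, this identity and \eqref{e:omega} reduce both claims for $\gamma$ to the same claims for the diagrams $\partial^k\gamma$ with $|k|=1$. By Lemma~\ref{lem:deg}, only convergent diagrams remain after finitely many such steps.
\end{proof}

We can now prove the analytical statements in the first part of Theorem~\ref{thm:main}. Use \eqref{e:expand} with $2^{n-1}<\lambda\le2^n$. Each integrand is supported where $|x_B|\lesssim2^n$, so Lemma~\ref{lem:pc} and Proposition~\ref{prop:Phi} apply as in the derivation of \eqref{e:incr}. For regular pairs, this yields \eqref{e:main} with
\[
\theta=\max_{L\subset B\subset V}\bigl(\sigma(B)+\omega(\Gamma|V\setminus B)\bigr)\;.
\]
When $\omega=\deg_\infty$ on connected diagrams, concatenating partitions as in \eqref{e:concat} shows that $\theta=\sigma(V)$.

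The same formula shows that $(\hat\Pi\Gamma)(\phi)$ converges along every $\wto$-convergent sequence of regular pairs. Interlacing two sequences shows that the limit only depends on $(K,R)$, and this defines the extension. If $(K_j,R_j)\wto(K,R)$ is an arbitrary sequence, we can choose regular pairs $(K_j',R_j^{\le n_j})\wto(K,R)$ whose values on $\phi$ are within $1/j$ of those of $(K_j,R_j)$. The extension therefore has the stated continuity.

By construction, $(\hat\Pi^{K,R}\Gamma)(\phi)$ is a homogeneous polynomial of degree $|E|$ on the vector space of regular pairs. By polarisation, \eqref{e:main} thus implies the local Lipschitz bound. Both bounds pass to the limit because the linear maps $R\mapsto R^{\le n}$ are uniformly bounded.

\subsection{Properties of the valuation}

Temperedness follows from \eqref{e:main}. The remaining assertions of Properties~\ref{p:hom}, \ref{p:conv} and~\ref{p:ibp} only need to be checked for regular pairs. Property~\ref{p:hom} then follows from \eqref{e:val} and the translation invariance of the counterterms. Property~\ref{p:ibp} holds for each term of \eqref{e:val}, by the argument given for the second identity in \eqref{e:alg}. If $R=0$, then $G^{>0}=0$, so that $\bar\Phi^0$ and $c$ vanish on all non-empty connected diagrams. Under the other assumption of Property~\ref{p:conv}, all connected $\Gamma|T$ are convergent by Lemma~\ref{lem:deg}. In both cases only $T=\emptyset$ contributes to \eqref{e:val}.

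It remains to prove Property~\ref{p:del}. This is trivial if $v$ carries a leg of $\Gamma'$, so assume that it does not. We claim that the same sets $T$ contribute to \eqref{e:val} for $\Gamma$ and for $\Gamma'$. A set can only contribute if all of its components are divergent, so it cannot contain $v$. If such a set is admissible for $\Gamma'$, it is admissible for $\Gamma$. Suppose that it is admissible for $\Gamma$ but not for $\Gamma'$. Then the component $W$ of $V\setminus T$ containing $v$ carries no leg of $\Gamma'$. Let $T'$ be the union of the components of $T$ adjacent to $W$. The open diagram $\gamma=\Gamma'|(W\cup T')$ is connected and has no dangling edge attached to $W$. Choosing $B=W$ in \eqref{e:eta} gives
\[
\eta(\gamma)\ge\sigma(W)+\omega(\Gamma'|T')\ge d\;,
\]
contrary to our assumption.

For regular pairs, $(\hat\Pi\Gamma)(\phi\otimes g)$ is therefore given by formula \eqref{e:val} for $\Gamma'$ with an additional factor $g(x_v)$. Denote this expression by $I(K,R,g)$; it makes sense for every smooth $g$. Insert the same factor into \eqref{e:Phi} for the diagrams $\partial^k(\Gamma'|T)$ with $v\in T$. Lemma~\ref{lem:flow} and the first identity in \eqref{e:alg} remain valid, the factor $g(x_v)$ appearing explicitly in the terms with $v\in B$. All connected diagrams affected by this change are convergent, so only \eqref{e:incr} and the convergent case in the proof of Proposition~\ref{prop:Phi} are needed for them. These apply verbatim, uniformly over $g$ with bounded $\CC^N$ norms.

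Consequently, $I(K_j,R_j,g_j)$ converges whenever $(K_j,R_j)\wto(K,R)$ are regular and $g_j\to1$ locally with all derivatives, while remaining bounded in every $\CC^N$. Interlacing with the choice $g_j=1$ identifies the limit as $(\hat\Pi^{K,R}\Gamma')(\phi)$. To conclude, take $g_j=\chi(\cdot/\lambda_j)$ with $\lambda_j\to\infty$ and choose the approximating pairs so that $I(K_j,R_j,g_j)$ is within $1/j$ of $(\hat\Pi^{K,R}\Gamma)(\phi\otimes g_j)$. This proves the first part of Theorem~\ref{thm:main}.

\subsection{Proof of the converse}

The idea is to let two oscillating kernels meet far away from the legs. This creates an oscillating contribution, which a long chain of slowly decaying kernels then amplifies.

Since (II) fails, there are $\ls\in\Lab_0$ and $\alpha$ with $-d<\alpha<\deg_\infty\ls$. Since (I) fails, there is $\lt\in\Lab_0$, possibly equal to $\ls$, such that $\deg_\infty\lt^{(k)}$ is bounded from below on an infinite set of multiindices. Some coordinate, say the first, is unbounded on this set. By \eqref{e:deg}, there then exists $\beta>d$ such that
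\begin{equation}\label{e:nogain}
\deg_\infty\lt^{(k)}>-\beta-(|k|-k_1)\qquad\text{for all $k\in\N^d$.}
\end{equation}
Choose $m\ge2$ with $m(\alpha+d)>2\beta$. Let $\Gamma$ consist of a directed chain of $m$ edges with label $\ls$ from a vertex $w_0$ to a vertex $z$, together with two edges $z\to w_1$ and $z\to w_2$ with label $\lt$. Its legs are $(w_i,0)$ for $i=0,1,2$. We also write $z$ for the position of that vertex. Given a renormalisation procedure, let $M>\alpha+\beta$ be an integer bounding the degrees of all polynomials $c_{\Gamma|T}$.

\medskip\noindent\emph{The kernels.}
Let $\ee$ be the first basis vector of $\R^d$, and let $\psi\ge0$ be a non-zero smooth function supported in the ball of radius $1/(8m)$ around $\ee$. Let $\Omega$ be the open ball of radius $1/4$ around $m\ee$. The convolution power $f=\psi^{*m}$ is non-zero and has compact support in $\Omega$, so it does not agree there with a polynomial. The functionals $u\mapsto\int\rho^2u$ with $\rho\in\CC_c^\infty(\Omega)$ separate continuous functions on $\Omega$, so finitely many of them separate any given finite-dimensional space. Hence there are $\rho_1,\dots,\rho_q\in\CC_c^\infty(\Omega)$ such that
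\begin{equation}\label{e:sep}
\max_{j\le q}\Bigl|\int\rho_j^2\,(f+P)\Bigr|\gtrsim1+\|P\|
\end{equation}
for all polynomials $P$ of degree at most $M$, with $\|\cdot\|$ any fixed norm. For large $\lambda$, set
\[
R'(x)=\lambda^\alpha\psi(x/\lambda)\;,\qquad R''(x)=\lambda^{-\beta}\sum_{j=1}^q\rho_j(-x/\lambda)\cos(jx_1)\;.
\]
Let $R_\ls=R'$ and $R_\lt=R''$ if $\ls\ne\lt$, and let $R_\ls=R'+R''$ if $\ls=\lt$. The kernels of all other labels in $\Lab_0$ are zero. On the supports of these functions one has $|x|\approx\lambda$, so \eqref{e:deg} and \eqref{e:nogain} show that $R\to0$ in $\CK^+$ as $\lambda\to\infty$.

For $0\le i<m$, the support of $R_\ls^{*i}$ is at distance at least $\lambda/2$ from $-\operatorname{supp}R_\lt$. To see this, consider first coordinates divided by $\lambda$. On $-\operatorname{supp}R_\lt$ they are within $1/4$ of $m$ or within $1/8$ of $-1$. On the support of $(R')^{*i}$ they lie in $[0,m-7/8]$. For a convolution of $i<m$ factors of which at least one is $R''$, they are at most $-13/8$.

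\medskip\noindent\emph{The test functions.}
By linear independence, we can find test functions $\phi_1,\dots,\phi_q$ supported in the unit ball, annihilating all polynomials of degree at most $M$, and such that $\int\phi_j(x)e^{\mathrm{i}lx_1}dx=\delta_{jl}$ for $1\le l\le q$. Set $\tilde\phi_j=\phi_j(\cdot-2\pi\ee)$, let $\phi_0$ be a test function with integral $1$, and write $A_j(z)=\int R_\lt(x-z)\phi_j(x)\,dx$. The contribution of $R'$ to $A_j$, if present, is $O(\lambda^{\alpha-M})$. Hence, uniformly in $z$,
\begin{equation}\label{e:Aj}
A_j(z)=\lambda^{-\beta}\bigl(\rho_j(z/\lambda)\cos(jz_1)+o(1)\bigr)\;.
\end{equation}
The same holds for the function $\tilde A_j$ built from $\tilde\phi_j$. Both are supported within a bounded distance of $-\operatorname{supp}R_\lt$.

\medskip\noindent\emph{The amplitude.}
Expand $I_j=(\hat\Pi^{0,R}\Gamma)(\phi_0\otimes\phi_j\otimes\tilde\phi_j)$ into terms indexed by an admissible set $T$ and by the set $F$ of edges absorbed into local counterterms. For large $\lambda$, the following terms vanish.
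\begin{itemize}
\item Those with $z\in T$, since $\phi_j$ is then integrated against a polynomial of degree at most $M$.
\item Those in which $F$ contains both edges leaving $z$, since $\phi_j$ and $\tilde\phi_j$ have disjoint supports.
\item Those in which $F$ contains exactly one of these edges, since the kernel of the other one is then evaluated on a bounded set, where it is zero.
\item The remaining ones with $T=\emptyset$ and $F\ne\emptyset$. In these, $A_j\tilde A_j$ is integrated against a linear combination of derivatives of $R_\ls^{*i}*\phi_0$ with $i<m$, and the supports are disjoint.
\end{itemize}
In the remaining terms with $T\ne\emptyset$, admissibility forces $T$ to be an interval of the chain. The part of the chain between $T$ and $z$ acts by convolution with a compactly supported distribution, so $A_j\tilde A_j$ is integrated against a polynomial of degree at most $M$ that does not depend on $j$. Finally, with $\mu=m(\alpha+d)-d$, one has $(R_\ls^{*m}*\phi_0)(z)=\lambda^\mu(f(z/\lambda)+o(1))$ uniformly in $z$, because $-\beta<\alpha$.

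Write the sum of the polynomials just described as $\lambda^\mu P_\lambda(z/\lambda)$. By \eqref{e:Aj} and the Riemann--Lebesgue lemma,
\[
I_j=\lambda^{m(\alpha+d)-2\beta}\Bigl(\frac12\int\rho_j^2\,(f+P_\lambda)+o(1+\|P_\lambda\|)\Bigr)\;.
\]
It follows from \eqref{e:sep} that $\max_j|I_j|\to\infty$. Passing to a sequence $\lambda\to\infty$ along which the maximum is attained by the same $j$ completes the proof of Theorem~\ref{thm:main}.

\section{Self-similar kernels}\label{sec:ss}

The procedure of Section~\ref{sec:choice} singles out the scale $1$ through the decomposition $G=K+R$, and \eqref{e:main} says nothing about small $\lambda$. We now show that both features can be improved for kernels with a single degree. Let $\CK$ be the space of assignments $G$ that are smooth on $\R^d\setminus\{0\}$ and satisfy $\|G\|_N^-<\infty$ for all $N$, with no condition on their support. In this section, $G$ is called regular if it is supported in a compact subset of $\R^d\setminus\{0\}$. We write $G_j\wto G$ if the sequence is bounded in $\CK$ and each kernel converges locally uniformly away from the origin.

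We now set $G_\lt^{\le n}=\chi(2^{-n}\cdot)G_\lt$ for $\lt\in\Lab_0$ and all $n\in\Z$, as well as $G^{>n}=G-G^{\le n}$. The assignments $G^{\le n}-G^{\le-n}$ are regular and converge to $G$ in the sense just described. For regular $G$, write $U_F^n=U_F(G^{\le n})$ and define $\Phi^n_\gamma$ by \eqref{e:Phi}. Both sequences are eventually constant as $n\to\pm\infty$, with $U_F^{-\infty}=b_F$ and $\Phi_\gamma^{+\infty}=c_\gamma$. Lemma~\ref{lem:flow} holds for all $n\in\Z$ with the same proof.

For a connected open diagram, set $\deg\gamma=d|S|+\sum_{e\in E(S)\cup H}\deg\lt(e)$. Let $\nu(s)$ equal $+\infty$, $0$ or $-\infty$ according to whether $s$ is negative, zero or positive. We choose the counterterms by requiring that, for all connected $F$ and $\gamma$ and all $k$,
\begin{equation}\label{e:norm}
\bigl\langle U_F^{\nu(\deg F+|k|)},\xi^k\bigr\rangle=0\;,\qquad D^k\Phi_\gamma^{\nu(\deg\gamma-|k|)}(0)=0\;.
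\end{equation}
Since $U_F^n-b_F$ and $\Phi_\gamma^n-c_\gamma$ only involve counterterms of smaller diagrams, this determines recursively all moments of $b_F$ and all coefficients of $c_\gamma$. It forces $b_F$ to have order at most $-\deg F$ and $c_\gamma$ to have degree at most $\deg\gamma$. Write $\hat\Pi^G$ for the valuation \eqref{e:val} with these counterterms. We call a diagram of any kind \emph{non-resonant} if $\sum_{e\in F}\deg\lt(e)\notin\Z$ for every non-empty set $F$ of its edges.

\begin{theorem}\label{thm:ss}
For every Feynman diagram $\Gamma$, the map $G\mapsto\hat\Pi^G\Gamma$ has a unique extension to $\CK$ that is sequentially continuous for $\wto$. It has Properties~\ref{p:hom} and~\ref{p:ibp}. Setting $\kappa=d|V|+\sum_{e\in E}\deg\lt(e)-\sum_i|\ell_i|$, there exists $N$ such that
\begin{equation}\label{e:ss}
\bigl|\bigl(\hat\Pi^G\Gamma\bigr)(\phi(\cdot/\lambda))\bigr|\lesssim(\|G\|_N^-)^{|E|}\,\lambda^\kappa\,\br{\log\lambda}^{|E|}\,\|\phi\|_{\CC^N}
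\end{equation}
for all $\lambda\in(0,\infty)$ and all $\phi$ supported in the unit ball.

If $\Gamma$ is non-resonant, then \eqref{e:ss} holds without the logarithm, $\hat\Pi^G\Gamma$ does not depend on $\chi$, and it is a homogeneous distribution whenever each $G_\lt$ is homogeneous of degree $\deg\lt$. For regular $G$, the counterterms of non-resonant diagrams are uniquely determined by the validity of \eqref{e:ss} without the logarithm for all non-resonant $\Gamma$.
\end{theorem}

\begin{proof}
We first check the algebraic identities. By induction over $|F|$, the distribution $U^n_{\partial_{v,i}F}-D_{v,i}U^n_F$ equals $b_{\partial_{v,i}F}-D_{v,i}b_F$, so it does not depend on $n$ and is supported on the diagonal. By \eqref{e:norm}, its $k$th moment vanishes for $n=\nu(\deg F+|k|-1)$. It is therefore zero. Similarly, by induction over $|S|$ and the argument of Lemma~\ref{lem:alg}, the functions $D^k\Phi^n_\gamma-\Phi^n_{\partial^k\gamma}$ and $\Phi^n_{\partial_{v,i}\gamma}$ are polynomials independent of $n$, and each of their coefficients vanishes by \eqref{e:norm}. This gives \eqref{e:alg}, and Properties~\ref{p:hom} and~\ref{p:ibp} will follow as before once the bounds are proved.

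In the estimates we again omit the powers of $\|G\|_N^-$. We use the elementary fact that, for a sequence $(z_n)_{n\in\Z}$ and $p\ge0$,
\begin{equation}\label{e:sum}
|z_{n+1}-z_n|\lesssim2^{ns}\br n^{p}\;,\quad z_{\nu(s)}=0\qquad\Longrightarrow\qquad|z_n|\lesssim2^{ns}\br n^{p+\mathbf 1_{s=0}}\;.
\end{equation}

We claim that for connected $F$, in the relative coordinates $\xi$,
\begin{equation}\label{e:UV}
|\br{U^n_F,\psi(2^{-n}\cdot)}|\lesssim2^{n\deg F}\br n^{|F|}\|\psi\|_{\CC^N}\;,
\end{equation}
where the norm is taken over a fixed large ball. By \eqref{e:binom},
\[
U_F^{n+1}-U_F^n=\sum_{F'\subsetneq F}U^n_{F'}\prod_{e\in F\setminus F'}\bigl(G_e^{\le n+1}-G_e^{\le n}\bigr)\;.
\]
After rescaling by $2^n$, this has bounded support in $\xi$, and the smooth factor belonging to $e$ has $\CC^N$ norm $O(2^{n\deg\lt(e)})$. Applying the induction hypothesis to the components of $F'$ shows that $U_F^{n+1}-U_F^n$ satisfies \eqref{e:UV} with $\br n^{|F|-1}$ in place of $\br n^{|F|}$. For $\psi=\xi^k$, the claim now follows from \eqref{e:norm} and \eqref{e:sum} with $s=\deg F+|k|$.

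Let $q\ge0$ be the smallest integer with $\deg F+q>0$. After subtracting a Taylor polynomial, it remains to consider $\psi$ whose derivatives of order less than $q$ vanish at the origin. Such a function is annihilated by $U_F^{-\infty}=b_F$ and satisfies $\|\psi(2^{m-n}\cdot)\|_{\CC^N}\lesssim2^{(m-n)q}\|\psi\|_{\CC^N}$ for $m<n$ and $N\ge q$. Summing the increments, we bound the left hand side of \eqref{e:UV} by a multiple of
\[
\sum_{m<n}2^{m\deg F}2^{(m-n)q}\br m^{|F|-1}\|\psi\|_{\CC^N}\lesssim2^{n\deg F}\br n^{|F|-1}\|\psi\|_{\CC^N}\;,
\]
which proves \eqref{e:UV}.

Next, we show by induction over $|S|$ that
\begin{equation}\label{e:IR}
\sup_{|y|\le C2^n}|\Phi_\gamma^n(y)|\lesssim2^{n\deg\gamma}\br n^{|\gamma|}\;,\qquad n\in\Z\;.
\end{equation}
Rescale a term of \eqref{e:flow} by $2^n$, so that its integrand has bounded support. Apply \eqref{e:UV} to the components of $F$. The derivatives of $\Phi^{n+1}_{\gamma|S\setminus B}$ are controlled by \eqref{e:alg} and the induction hypothesis, since $\deg\partial^k\gamma=\deg\gamma-|k|$. Every remaining edge contributes $2^{n\deg\lt(e)}$, and there is at least one such edge because $J\neq\emptyset$. Thus $\Phi_\gamma^n-\Phi_\gamma^{n+1}$ satisfies \eqref{e:IR} with $\br n^{|\gamma|-1}$. If $\deg\gamma<0$, then $c_\gamma=0$ and we sum these increments from $n$ to $+\infty$. Otherwise, \eqref{e:norm} and \eqref{e:sum} bound $\Phi^n_\gamma(0)$, and the mean value theorem reduces \eqref{e:IR} to the diagrams $\partial^k\gamma$ with $|k|=1$. After finitely many steps the degree is negative.

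The bound \eqref{e:ss} follows by inserting \eqref{e:UV} and \eqref{e:IR} into \eqref{e:expand} with $2^{n-1}<\lambda\le2^n$. Along a $\wto$-convergent sequence of regular assignments, each increment above converges by the same inductions, and each infinite series is dominated by a summable one. This yields the extension and its continuity exactly as in Section~\ref{sec:main}.

In the non-resonant case, the value $s=0$ never occurs in \eqref{e:norm} or \eqref{e:sum}, so no logarithm is produced. The conditions \eqref{e:norm} then only involve $n=\pm\infty$. They are thus independent of $\chi$ and compatible with dilations, so that
\[
\bigl(\hat\Pi^G\Gamma\bigr)(\phi(\cdot/\lambda))=\lambda^\kappa\bigl(\hat\Pi^{G^\lambda}\Gamma\bigr)(\phi)\;,\qquad G^\lambda_\lt=\lambda^{-\deg\lt}G_\lt(\lambda\,\cdot)\;.
\]
This identity extends to $\CK$ and gives the claimed homogeneity.

For uniqueness, consider a second family of counterterms with the same bounds. Take a smallest non-resonant $F$ for which the local counterterms differ, and attach a leg to each of its vertices. If there is no such $F$, take a smallest non-resonant $\gamma$ for which the polynomial counterterms differ, and turn each free end into a vertex with a leg. In either case, the two values of the resulting diagram differ exactly by the difference of these counterterms. Tested against $\phi(\cdot/\lambda)$, this difference is a Laurent polynomial in $\lambda$ which is $O(\lambda^\kappa)$ on all of $(0,\infty)$. Since $\kappa\notin\Z$, it vanishes, a contradiction.
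\end{proof}

\begin{remark}
Logarithms cannot be avoided in general for resonant diagrams. Indeed, if $u$ is any distribution that agrees with $|x|^{-d}$ away from the origin, then $u(\chi(\cdot/\lambda))-u(\chi)$ is a non-zero multiple of $\log\lambda$.
\end{remark}

\begin{thebibliography}{LOTT24}

\bibitem[BBH20]{BBH} R.~Beekveldt, M.~Borinsky and F.~Herzog. The Hopf algebra structure of the $R^*$-operation. \emph{J. High Energy Phys.} 07 (2020), 061. arXiv:2003.04301.

\bibitem[BF00]{BF} R.~Brunetti and K.~Fredenhagen. Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds. \emph{Comm. Math. Phys.} \textbf{208} (2000), 623--661.

\bibitem[BHZ19]{BHZ} Y.~Bruned, M.~Hairer and L.~Zambotti. Algebraic renormalisation of regularity structures. \emph{Invent. Math.} \textbf{215} (2019), 1039--1156.

\bibitem[BLM26]{BLM} Y.~Bruned, P.~Laubie and A.~Minguella. On the equivalence between the Polchinski flow and the Connes--Kreimer approaches to perturbative renormalisation (2026). arXiv:2608.31049.

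\bibitem[BP57]{BP} N.~N.~Bogoliubow and O.~S.~Parasiuk. \"Uber die Multiplikation der Kausalfunktionen in der Quantentheorie der Felder. \emph{Acta Math.} \textbf{97} (1957), 227--266.

\bibitem[Bro17]{Brown} F.~Brown. Feynman amplitudes, coaction principle, and cosmic Galois group. \emph{Commun. Number Theory Phys.} \textbf{11} (2017), 453--556.

\bibitem[CH16]{CH} A.~Chandra and M.~Hairer. An analytic BPHZ theorem for regularity structures (2016). arXiv:1612.08138.

\bibitem[CS84]{CS} K.~G.~Chetyrkin and V.~A.~Smirnov. $R^*$-operation corrected. \emph{Phys. Lett. B} \textbf{144} (1984), 419--424.

\bibitem[CT82]{CT} K.~G.~Chetyrkin and F.~V.~Tkachov. Infrared $R$-operation and ultraviolet counterterms in the MS-scheme. \emph{Phys. Lett. B} \textbf{114} (1982), 340--344.

\bibitem[EG73]{EG} H.~Epstein and V.~Glaser. The role of locality in perturbation theory. \emph{Ann. Inst. H. Poincar\'e A} \textbf{19} (1973), 211--295.

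\bibitem[Hai18]{Hai} M.~Hairer. An analyst's take on the BPHZ theorem. In \emph{Computation and Combinatorics in Dynamics, Stochastics and Control}, Abel Symp. \textbf{13}, Springer (2018), 429--476. arXiv:1704.08634.

\bibitem[Hep66]{Hepp} K.~Hepp. Proof of the Bogoliubov--Parasiuk theorem on renormalization. \emph{Comm. Math. Phys.} \textbf{2} (1966), 301--326.

\bibitem[KKS92]{KKS} G.~Keller, C.~Kopper and M.~Salmhofer. Perturbative renormalization and effective Lagrangians in $\Phi^4_4$. \emph{Helv. Phys. Acta} \textbf{65} (1992), 32--52.

\bibitem[LOTT24]{LOTT} P.~Linares, F.~Otto, M.~Tempelmayr and P.~Tsatsoulis. A diagram-free approach to the stochastic estimates in regularity structures. \emph{Invent. Math.} \textbf{237} (2024), 1469--1565.

\bibitem[LZ75]{LZ} J.~H.~Lowenstein and W.~Zimmermann. The power counting theorem for Feynman integrals with massless propagators. \emph{Comm. Math. Phys.} \textbf{44} (1975), 73--86.

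\bibitem[NST14]{NST} N.~M.~Nikolov, R.~Stora and I.~Todorov. Renormalization of massless Feynman amplitudes in configuration space. \emph{Rev. Math. Phys.} \textbf{26} (2014), 1430002.

\bibitem[Pol84]{Pol} J.~Polchinski. Renormalization and effective Lagrangians. \emph{Nuclear Phys. B} \textbf{231} (1984), 269--295.

\bibitem[Pot17]{Pottel} S.~Pottel. A BPHZ theorem in configuration space (2017). arXiv:1706.06762.

\bibitem[SC85]{SC} V.~A.~Smirnov and K.~G.~Chetyrkin. $R^*$ operation in the minimal subtraction scheme. \emph{Theoret. and Math. Phys.} \textbf{63} (1985), 462--469.

\bibitem[Spe75]{Speer} E.~R.~Speer. Ultraviolet and infrared singularity structure of generic Feynman amplitudes. \emph{Ann. Inst. H. Poincar\'e A} \textbf{23} (1975), 1--21.

\bibitem[Wei60]{Wei} S.~Weinberg. High-energy behavior in quantum field theory. \emph{Phys. Rev.} \textbf{118} (1960), 838--849.

\bibitem[Zim69]{Zim} W.~Zimmermann. Convergence of Bogoliubov's method of renormalization in momentum space. \emph{Comm. Math. Phys.} \textbf{15} (1969), 208--234.

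\end{thebibliography}

\end{document}
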